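\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[top=2.4cm,bottom=2.4cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\sk}[1]{\mathring X^{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\title{Lipschitz stratifications by definable choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
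\maketitle

\begin{abstract}
We give a short proof of the theorem of Halupczok and Yin that closed definable sets in a power-bounded o-minimal field admit Lipschitz stratifications, with constants that are uniform in definable families. For each point of a stratum, we choose a finite configuration of points to which its tangent vectors are hardest to extend, and then we extend them by differentiating this choice. The underlying estimate is a bound on logarithmic derivatives in one variable, which we deduce directly from the definition of power-boundedness. Neither preparation theorems nor valuations are used.
\end{abstract}

This paper contains an elementary proof that Lipschitz stratifications exist in every power-bounded o-minimal expansion $\RR$ of a real closed field. Over $\mathbb R$, these expansions are the polynomially bounded ones. Lipschitz stratifications go back to Mostowski \cite{Mos}, who constructed them for complex analytic sets in order to obtain bilipschitz triviality along strata. For a single set, the result reads as follows.

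\begin{theo}[Halupczok--Yin \cite{HY}]\label{main}
Every closed definable subset of $\RR^n$ has a definable Lipschitz stratification.
\end{theo}

We prove the full version, Theorem~\ref{thm.main}, in which the set varies in a definable family, no new parameters are introduced, and one constant serves the whole family.

Parusi\'nski treated semi-analytic sets in \cite{Par88} and subanalytic sets in \cite{Par94}. Nguyen and Valette \cite{NV} extended his method to polynomially bounded structures on $\mathbb R$, using a sharpened form of the preparation theorem of van den Dries and Speissegger. Halupczok and Yin \cite{HY} reached the general case by passing to a $T$-convex valued field. They align several strata at once, straighten them along each other, and bound the first and second derivatives of the resulting functions by an induction over sequences of strata.

Our proof uses only textbook o-minimality. We show that Mostowski's conditions hold as soon as a single tangent vector can be extended, with a suitable Lipschitz constant, to any set of boundedly many points. The optimal constant in this problem is a definable function of the points, so a nearly worst set of points can be chosen definably. The derivative of this choice is the required extension. Its Lipschitz constant is controlled by the gradient estimate
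\[
\norm{\nabla f(x)}\le K\,|f(x)|/\dist(x,Z),
\]
where $Z$ is a set of lower dimension depending on $f$. This estimate is also central in \cite{HY}, where it is derived from the model theory of valued fields and where the problem of finding a direct proof is raised \cite[Remark~2.2.3]{HY}. We give such a proof.

Several of the ideas have a history. Differentiating along a definable family of bad points is the wing argument used for Verdier's condition in \cite{LSW,Loi}. Closer to us, the proof of \cite[Proposition~2.3.6]{HY} selects a worst point in each fiber, applies the gradient estimate to the selection, and takes a limit of exceptional sets. We borrow these three devices. The new step is to apply them to the Lipschitz constant of an entire configuration, instead of to partial derivatives in adapted coordinates. This makes the alignment, the straightening and the induction over sequences of strata unnecessary. Our criterion is modeled on Parusi\'nski's characterization by Lipschitz vector fields \cite[Proposition~1.5]{Par88}; see \cite[Section~11]{PP} for a variant using pairs of arcs. Bounds related to the gradient estimate also occur in \cite{NV}, and our way of using power-boundedness is in the spirit of Miller's growth dichotomy \cite{Mil}. None of these results is assumed below.

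Section~\ref{sect.defs} contains the definitions, the criterion and an outline of the construction. The estimates are proved in Section~\ref{sect.ingred}, and the stratification is built in Section~\ref{sect.proof}.

\section{A criterion for Lipschitz stratifications}\label{sect.defs}

We take the definitions from \cite{HY} and then reduce them to a statement about vector fields on finite sets. Power-boundedness is not needed for this reduction.

\subsection{Notation and background}

\begin{defn}[Power-boundedness]
An o-minimal expansion $\RR$ of a real closed field is \emph{power-bounded} if for each definable $f\colon\RR\to\RR$ there is a definable endomorphism $g$ of the group $\RR^\times$ with $|f(s)|\le g(s)$ for all large $s$.
\end{defn}

\begin{notn}
We fix such a structure $\RR$, in a language $\LL$. \emph{Definable} allows parameters and \emph{$\LL$-definable} does not. We write $\norm{\cdot}$ for Euclidean norms and operator norms, $\cl(A)$ for the closure of $A$, and $\partial A=\cl(A)\setminus A$ for its frontier. We put $\dist(a,\emptyset)=\infty$. A \emph{manifold} is a definable embedded $C^1$ submanifold of some $\RR^n$, not necessarily connected.
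\end{notn}

We use the following standard facts; see \cite[Chapters 3, 4, 6, 7]{vdD}.
\begin{itemize}
\item Definable subsets of $\RR$ have suprema and infima in $\RR\cup\{\pm\infty\}$. Definable functions of one variable are piecewise continuous and monotone, and so have one-sided limits in $\RR\cup\{\pm\infty\}$. The distance to a non-empty closed definable set is attained.
\item The intermediate value, mean value and inverse function theorems hold for definable maps.
\item Finitely many definable sets can be simultaneously decomposed into $C^1$ cells, on which finitely many given definable maps are $C^1$. This requires no new parameters.
\item If $A\neq\emptyset$ is definable, then $\dim\partial A<\dim A$. A definable set whose fibers over $\RR^k$ have dimension at most $j$ has dimension at most $j+k$.
\item (Definable choice.) An $\LL$-definable family of non-empty sets has an $\LL$-definable choice function. In particular, a non-empty $\LL$-definable set contains an $\LL$-definable point.
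\end{itemize}

\subsection{Chains and Mostowski's conditions}

\begin{defn}[Stratifications]
Let $X\subseteq\RR^n$ be closed and definable, of dimension $d$. A \emph{stratification} $\XX$ of $X$ is a sequence of closed definable sets
\[
\emptyset=X^{-1}\subseteq X^0\subseteq\dots\subseteq X^d=X,\qquad \dim X^i\le i,
\]
with two properties. First, each $\sk i:=X^i\setminus X^{i-1}$ is empty or an $i$-dimensional manifold; its definably connected components are the \emph{strata}. Second, the closure of any stratum is a union of strata. For $a\in\sk i$, we let $T_a\subseteq\RR^n$ be the tangent space of $\sk i$ at $a$, and $P_a$ the orthogonal projection onto $T_a$.
\end{defn}

\begin{defn}[Chains and Mostowski Conditions]\label{defn.chain}
Fix $c,c',C',C'',C\in\RR$. Points $a^\ell\in\sk{e_\ell}$ ($0\le\ell\le m$) with $e_0>\dots>e_m$ form a \emph{plain chain} if
\begin{enumerate}[(i)]
\item $\norm{a^0-a^\ell}<c\dist(a^0,X^{e_\ell})$ for $1\le\ell\le m$;
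\item $\dist(a^0,X^{i-1})<c'\dist(a^0,X^i)$ whenever $e_m\le i<e_0$ and $i\notin\{e_1,\dots,e_m\}$;
\item $\dist(a^0,X^{i-1})\ge C'\dist(a^0,X^i)$ whenever $i\in\{e_1,\dots,e_m\}$.
\end{enumerate}
Points $a^\ell\in\sk{e_\ell}$ ($0\le \ell\le m$, $m\ge1$) form an \emph{augmented chain} if $a^0,a^2,\dots,a^m$ is a plain chain, $e_1=e_0$, and $0<\norm{a^0-a^1}\le\dist(a^0,X^{e_0-1})/C''$.

The \emph{Mostowski Conditions for $(c,c',C',C'',C)$} ask that
\begin{align}
\norm{(1-P_{a^0})P_{a^1}P_{a^2}\cdots P_{a^m}}&<C\,\norm{a^0-a^1}/\dist(a^0,X^{e_m-1}),\tag{m1}\\
\norm{(P_{a^0}-P_{a^1})P_{a^2}\cdots P_{a^m}}&<C\,\norm{a^0-a^1}/\dist(a^0,X^{e_m-1}),\tag{m2}
\end{align}
the first for all plain chains with $m\ge1$ and the second for all augmented chains. If $X^{e_m-1}=\emptyset$, the requirement is that the left hand side be $0$.
\end{defn}

We have excluded $a^1=a^0$ from augmented chains because both sides of (m2) vanish in that case.

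\begin{defn}[Lipschitz stratifications]
A stratification is \emph{Lipschitz} if for each $c>1$ it satisfies the Mostowski Conditions for $(c,2c^2,2c^2,2c,C)$ with some $C\in\RR$.
\end{defn}

\subsection{The theorem for families}

A family $(A_q)_{q\in Q}$ is \emph{$\LL$-definable} if $Q$ and $\{(q,x):x\in A_q\}$ are.

\begin{thm}[Uniformly Lipschitz stratifications]\label{thm.main}
Let $(X_q)_{q\in Q}$ be an $\LL$-definable family of closed $d$-dimensional subsets of $\RR^n$. There is an $\LL$-definable family of stratifications $\XX_q$ of $X_q$ with the following property. For all $c,c'\in\RR$ there is $C\in\RR$ such that every $\XX_q$ satisfies the Mostowski Conditions for $(c,c',C',C'',C)$, whatever the values of $C'$ and $C''$.
\end{thm}

In particular, this covers the tuples $(c,2c^2,2c^2,2c,C)$, $(c,c,C,C,C)$ and $(c,c,1,1/c,C)$, which are the three forms of uniformity in \cite[Definition~1.3.3]{HY}. Thus it contains \cite[Theorem~1.3.5]{HY}. To obtain Theorem~\ref{main}, add the parameters of the given set to $\LL$ and let $Q$ be a point.

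\subsection{Vector fields on finite sets}

A \emph{tangent field} on a finite set $B\subseteq X$ assigns to each $b\in B$ a vector $w(b)\in T_b$. It is \emph{$L$-Lipschitz} if $\norm{w(b)-w(b')}\le L\norm{b-b'}$ for all $b,b'\in B$.

\begin{defn}[Finite extension property]
A stratification with $X^0\ne\emptyset$ has the \emph{finite extension property} with constant $K\ge1$ if the following holds for $1\le e\le d$. Whenever $a\in\sk e$, $v\in T_a$, and $B\subseteq X\setminus X^{e-1}$ is a set of at most $d+1$ points containing $a$, there is a tangent field $w$ on $B$ such that
\[
w(a)=v\qquad\text{and}\qquad w\text{ is }\frac{K\norm v}{\dist(a,X^{e-1})}\text{-Lipschitz}.
\]
\end{defn}

\begin{prop}\label{prop.crit}
Suppose that $\XX$ has the finite extension property with constant $K$. Let $a^\ell\in\sk{e_\ell}$ for $0\le\ell\le m$, where $m\ge1$ and $e_0\ge e_1>\dots>e_m\ge1$. Put $r_\ell=\dist(a^0,X^{e_\ell-1})$, and suppose that $\kappa\ge1$ satisfies
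\begin{equation}\label{eq.chain}
\norm{a^0-a^\ell}\le\kappa\, r_{\ell-1}\qquad\text{for }2\le\ell\le m.
\end{equation}
Then the left hand side of \textup{(m1)} is at most $(5K\kappa)^m\norm{a^0-a^1}/r_m$. If $e_0=e_1$, the same bound holds for the left hand side of \textup{(m2)}.
\end{prop}

\begin{proof}
Note that $0<r_\ell<\infty$ and $m\le d$. Write $r=r_m$, $\delta_\ell=\norm{a^0-a^\ell}$ and $A_\ell=(4K\kappa)^{m-\ell}$. Fix a unit vector $v_{m+1}\in\RR^n$, and put $v_\ell=P_{a^\ell}v_{\ell+1}$ for $\ell=m,\dots,1$. Call a tangent field $w$ on $B_\ell=\{a^0,\dots,a^\ell\}$ \emph{$\ell$-good} if
\[
w\text{ is }(A_\ell/r)\text{-Lipschitz}\qquad\text{and}\qquad\norm{w(a^0)-v_{\ell+1}}\le A_\ell r_\ell/r .
\]
The zero field is $m$-good.

\medskip\noindent\textbf{Claim.} If $1\le\ell\le m$ and $w$ is $\ell$-good, then there is a $(4KA_\ell/r)$-Lipschitz tangent field $w'$ on $B_\ell$ with $\norm{w'(a^0)-v_\ell}\le 4KA_\ell\delta_\ell/r$.

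\medskip
Indeed, the vector $u=v_\ell-w(a^\ell)=P_{a^\ell}(v_{\ell+1}-w(a^\ell))$ lies in $T_{a^\ell}$ and satisfies
\[
\norm u\le\norm{v_{\ell+1}-w(a^0)}+\norm{w(a^0)-w(a^\ell)}\le A_\ell(r_\ell+\delta_\ell)/r .
\]
If $\delta_\ell\ge r_\ell/2$, then $\norm u\le3A_\ell\delta_\ell/r$, and $w'=w$ works. If $\delta_\ell<r_\ell/2$, then $\norm u\le\frac32A_\ell r_\ell/r$ and $\dist(a^\ell,X^{e_\ell-1})\ge r_\ell/2$. The finite extension property then extends $u$ to a $(3KA_\ell/r)$-Lipschitz tangent field on $B_\ell$. Adding this field to $w$ gives a $(4KA_\ell/r)$-Lipschitz field $w'$ with $w'(a^\ell)=v_\ell$. This proves the claim.

For $\ell\ge2$, the restriction of $w'$ to $B_{\ell-1}$ is $(\ell-1)$-good by \eqref{eq.chain}. Hence there is a $1$-good field $w$. With the corresponding $w'$, we obtain
\[
\norm{(1-P_{a^0})v_1}=\norm{(1-P_{a^0})(v_1-w'(a^0))}\le4KA_1\delta_1/r,
\]
which gives the bound for (m1).

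Now let $e_0=e_1$, and write $P=P_{a^0}$ and $P'=P_{a^1}$. We first check that
\begin{equation}\label{eq.two}
\norm{P-P'}\le4K\delta_1/r_1 .
\end{equation}
This is trivial if $\delta_1\ge r_1/2$. Otherwise $\dist(a^1,X^{e_1-1})\ge r_1/2$. Extending vectors from $a^0$ to $B_1$ shows $\norm{(1-P')P}\le K\delta_1/r_1$, and extending them from $a^1$ shows $\norm{(1-P)P'}\le2K\delta_1/r_1$. Since $P-P'$ is $(1-P')P$ minus the transpose of $(1-P)P'$, we get \eqref{eq.two}. Finally,
\[
(P-P')v_2=(P-P')\bigl(v_2-w(a^0)\bigr)+(1-P')\bigl(w(a^0)-w(a^1)\bigr).
\]
By \eqref{eq.two} and $1$-goodness, this has norm at most $(4K+1)A_1\delta_1/r$, which gives the bound for (m2).
\end{proof}

\begin{cor}\label{cor.crit}
The finite extension property with constant $K$ implies the Mostowski Conditions for $(c,c',C',C'',C)$, where $C=1+(5K\kappa)^d$ and $\kappa=\max\{1,c,c'\}^d$.
\end{cor}

\begin{proof}
Consider a chain of either kind. If $e_m=0$, the relevant left hand side is $0$, because the projections at points of $X^0$ vanish. Otherwise, for $2\le\ell\le m$, combine (i) with (ii) for the indices $e_\ell<i<e_{\ell-1}$. This gives \eqref{eq.chain}, so Proposition~\ref{prop.crit} applies.
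\end{proof}

\subsection{Outline of the construction}

We define the sets $X^e$ from the top down. Given $X^e$ and the higher strata, we have to choose $X^{e-1}$ so that tangent vectors at points $a\in\sk e$ extend as required.

Suppose for a moment that the points of $B$ are definable functions $\beta_1(a)=a,\beta_2(a),\dots,\beta_N(a)$ of $a$. When a generic point $a$ moves with velocity $v$, each $\beta_i(a)$ moves inside its stratum, so the velocities $d_a\beta_i(v)$ form a tangent field. The gradient estimate for the differences $\beta_i-\beta_j$ says exactly that this field has the desired Lipschitz constant, once a set of dimension less than $e$ has been put into $X^{e-1}$.

We cannot do this for all functions $\beta_i$ simultaneously, but it suffices to do it for a worst choice. Since the cost of extending might a priori be unbounded, we truncate it at a level $t$ and let $t$ tend to infinity. For this reason we need the gradient estimate uniformly in families, even when stratifying a single set.

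\section{The ingredients}\label{sect.ingred}

From now on we work with families throughout, under the following convention.

\medskip\noindent\textbf{Convention.}
All definable sets and maps in a statement, whether given or asserted to exist, are members of $\LL$-definable families indexed by $q\in Q$. The index is usually omitted. A \emph{constant} is a positive element of $\RR$ that is independent of $q$. Since $Q$ is arbitrary, we may adjoin further variables to $q$ when applying an earlier result.

\medskip
We may always split $Q$ into finitely many $\LL$-definable pieces and take the largest of the resulting constants. Cell decompositions are obtained by decomposing the total space, with the coordinates of $q$ placed first. After splitting $Q$, the cells of the fibers thus form finitely many $\LL$-definable families. So do the definably connected components, which are unions of cells.

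\subsection{Logarithmic derivatives in one variable}

Power-boundedness enters the proof only through the next lemma.

\begin{lem}[No approximate exponentials]\label{lem.exp}
Given a family of functions $f_q\colon\RR\to\RR$, there is an $\LL$-definable $T>0$ with the following property. For no $q\in Q$ and $x,\lambda\in\RR$ is the function $E(s)=f_q(x+\lambda s)$ differentiable and nowhere zero on $[0,T]$, with $\frac12\le E'/E\le2$ there.
\end{lem}

\begin{proof}
The set of all $T>0$ with this property is $\LL$-definable, so it suffices to show that it is non-empty. If it is empty, definable choice gives a definable family of functions $E_t\colon[0,t]\to\RR^\times$, for $t>0$, with $\frac12\le E_t'/E_t\le2$. Normalize them by $E_t(0)=1$. Then each $E_t$ is positive and increasing, and for $0\le s\le t-1$ the mean value theorem yields
\[
E_t(s+\tfrac14)-E_t(s)\le\tfrac12E_t(s+\tfrac14)\qquad\text{and}\qquad E_t(s+1)-E_t(s)\ge\tfrac12E_t(s).
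\]
Hence the definable non-decreasing function $E=\lim_{t\to\infty}E_t\colon[0,\infty)\to[1,\infty]$ satisfies
\[
E(0)=1,\qquad E(s+\tfrac14)\le2E(s),\qquad E(s+1)\ge\tfrac32E(s).
\]
The set on which $E$ is finite is a non-empty definable initial segment of $[0,\infty)$, stable under adding $\frac14$. It therefore has no finite supremum, and $E$ is finite everywhere.

Choose a definable endomorphism $g$ of $\RR^\times$ with $E(s)\le g(s)$ for large $s$. It is continuous somewhere, hence at $1$, so $g(s+1)/g(s)=g(1+1/s)$ tends to $1$. For large $s$, the function $h=E/g$ thus satisfies $0<h(s)\le1$ and $h(s+1)\ge\frac43h(s)$. It is eventually monotone, hence eventually increasing. Its limit $L$ therefore satisfies $0<L\le1$ and $L\ge\frac43L$, which is absurd.
\end{proof}

\begin{lem}\label{lem.one}
For every definable $f\colon\RR\to\RR$ there are a constant $K$ and a non-empty finite definable set $W\subseteq\RR$ such that $f$ is $C^1$ outside $W$ and
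\[
|f'(x)|\dist(x,W)\le K|f(x)|\qquad\text{for all }x\notin W.
\]
\end{lem}

\begin{proof}
Take $T$ from Lemma~\ref{lem.exp} and put $K=2T$. By cell decomposition, choose $W$ so that on each interval $I$ of its complement, $f$ is $C^1$ and one of the following holds:
\begin{enumerate}[(a)]
\item $f'=0$;
\item $f$ and $f'$ have no zero, $g=f/f'$ is $C^1$, and $|g'|>1/K$;
\item $f$ and $f'$ have no zero, $g=f/f'$ is $C^1$, and $|g'|\le1/K$.
\end{enumerate}
Suppose that the inequality fails at some $x\in I$. Then we are not in case (a), and $I$ contains the points $x\pm Kg(x)$.

In case (b), $g'$ has constant sign on $I$. By the mean value theorem, $g$ takes values of opposite signs at these two points. So $g$ has a zero in $I$, which is impossible.

In case (c), we have $|g(x+sg(x))-g(x)|\le|g(x)|/2$ for $0\le s\le T$. The function $E(s)=f(x+sg(x))$ then satisfies
\[
E'(s)/E(s)=g(x)/g(x+sg(x))\in[\tfrac23,2]
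\]
on $[0,T]$, contrary to the choice of $T$.
\end{proof}

\subsection{The gradient estimate on a manifold}

\begin{defn}
Let $M$ be a non-empty manifold of dimension $e\ge1$. A set is \emph{thin} for $M$ if it is a non-empty closed definable subset of $\cl(M)$ of dimension less than $e$.
\end{defn}

\begin{prop}[Gradient estimate]\label{prop.grad}
Let $M\subseteq\RR^n$ be as above and let $f\colon M\to\RR^k$ be definable. There are a thin set $Z$ and a constant $K$ such that $f$ is $C^1$ on $M\setminus Z$ and
\[
\norm{d_af(v)}\le\frac{K\,\norm{f(a)}\,\norm v}{\dist(a,Z)}\qquad\text{for all }a\in M\setminus Z,\ v\in T_aM.
\]
\end{prop}

The conclusion persists when $Z$ and $K$ are enlarged. Finitely many maps can therefore be treated with the same $Z$ and $K$, and in the proof we may assume $k=1$.

\begin{proof}
\emph{Case 1: $M=\RR^e$.} For each $i\le e$, apply Lemma~\ref{lem.one} in the $i$-th variable, adjoining the other variables to $q$. We get a set $W_i\subseteq\RR^e$ that meets each line parallel to the $i$-th axis in a non-empty finite set, so $\dim W_i<e$. Let $Z$ be a thin set which contains all $W_i$ and outside which $f$ is $C^1$. The distance from $a$ to $Z$ is at most the distance from $a$ to $W_i$ along such a line. Hence $|\partial_if(a)|\dist(a,Z)\le K|f(a)|$ for all $i$ and all $a\notin Z$, with a constant $K$. The assertion follows with the constant $eK$.

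\medskip
\emph{Case 2: $M$ is the graph of a $C^1$ map $\rho$ on an open set $U\subseteq\RR^e$, and all partial derivatives of $\rho$ lie in $[-1,1]$.} Put $\gamma(u)=(u,\rho(u))$, so that $\norm{d\gamma}\le n$, and let $\pi$ be the projection to the first $e$ coordinates. Apply Case~1 to $F=f\circ\gamma$, extended by $0$ outside $U$. This gives a constant $K$ and a thin set $W\subseteq\RR^e$, which we enlarge to contain $\partial U$. Put
\[
Z=\cl(M)\cap\pi^{-1}(W).
\]
This set is closed. It has dimension less than $e$, being contained in $\partial M\cup\gamma(U\cap W)$.

Let $a=\gamma(u)\in M\setminus Z$, and let $u'$ be a point of $W$ nearest to $u$. The half-open segment $[u,u')$ avoids $\partial U$, so it lies in $U$. On it, $\gamma$ is $n$-Lipschitz by the mean value theorem. Thus $\gamma$ has a limit at $u'$ along the segment, and this limit belongs to $Z$. Consequently $Z\ne\emptyset$ and $\dist(a,Z)\le n\dist(u,W)$. Since $d_af(v)=d_uF(\pi v)$ for $v\in T_aM$, the assertion follows with the constant $nK$.

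\medskip
\emph{The general case.} For a set $I$ of $e$ coordinates, let $M_I$ consist of those $a\in M$ for which, in an $n\times e$ matrix whose columns are a basis of $T_aM$, the minor with rows $I$ has maximal absolute value. The sets $M_I$ cover $M$. By Cramer's rule, for $a\in M_I$ the space $T_aM$ is the graph of a linear map in the coordinates $I$ whose matrix entries lie in $[-1,1]$.

Decompose each $M_I$ into $C^1$ cells, placing the coordinates $I$ first. An $e$-dimensional cell $D$ is open in $M$, and its projection to these coordinates is a local diffeomorphism. So $D$ is a graph as in Case~2. Take for $Z$ the union of the thin sets that Case~2 provides for these cells, together with the closures of all cells of smaller dimension.
\end{proof}

\subsection{Differentiating the worst configuration}

Let $M=M_0,M_1,\dots,M_k\subseteq\RR^n$ be pairwise disjoint manifolds, where $M$ is non-empty of dimension $e\ge1$. Let $\Omega$ be their union, and put $T_b=T_bM_j$ for $b\in M_j$. Tangent fields on finite subsets of $\Omega$ are defined as before. No regularity condition between the $M_j$ is assumed.

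\begin{prop}[Extending a tangent vector]\label{prop.ext}
For each natural number $N\ge1$ there are a set $Z$, thin for $M$, and a constant $K$ with the following property. If $a\in M\setminus Z$, $v\in T_a$, and $B\subseteq\Omega$ is a set of at most $N$ points containing $a$, then there is a $\bigl(K\norm v/\dist(a,Z)\bigr)$-Lipschitz tangent field $w$ on $B$ with $w(a)=v$.
\end{prop}

\begin{proof}
A \emph{configuration at $a\in M$} is a tuple $b=(b_1,\dots,b_N)\in\Omega^N$ with $b_1=a$. Call $L\ge0$ \emph{admissible} for $b$ if for every $v\in T_a$ there are vectors $w_i\in T_{b_i}$ with
\[
w_1=v\qquad\text{and}\qquad\norm{w_i-w_j}\le L\,\norm v\,\norm{b_i-b_j}\quad\text{for all }i,j.
\]
Such vectors agree whenever $b_i=b_j$, so they define a tangent field on $\{b_1,\dots,b_N\}$. Every sufficiently large $L$ is admissible: take $w_i=v$ if $b_i=a$, and $w_i=0$ otherwise. Let $h(b)$ be the infimum of the admissible $L$, and put
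\[
H(a)=\sup\{h(b): b\text{ is a configuration at }a\}\in[0,\infty].
\]
Both $h$ and $H$ are definable. It suffices to find a thin set $Z$ and a constant $K_0$ such that
\begin{equation}\label{eq.goal}
H(a)\le2K_0/\dist(a,Z)\qquad\text{for all }a\in M\setminus Z,
\end{equation}
because then $3K_0/\dist(a,Z)$ is admissible for every configuration at $a$.

\medskip
\emph{Step 1: choosing.} By definable choice, there is a configuration $\beta^t(a)$ at $a$, depending definably on $a\in M$ and $t>0$, such that
\begin{equation}\label{eq.worst}
h(\beta^t(a))\ge\min\{t,H(a)/2\}.
\end{equation}

\emph{Step 2: differentiating.} Let $\iota\colon\Omega\to\{0,\dots,k\}$ take the value $j$ on $M_j$. Adjoin $t$ to $q$, and apply Proposition~\ref{prop.grad} to the maps $\beta^t_i-\beta^t_j$ and $\iota\circ\beta_i^t$ on $M$. We get thin sets $Z_t$ and a constant $K_0$ that does not depend on $t$.

Let $a\in M\setminus Z_t$ and $v\in T_a$. Since $\beta_1^t$ is the identity, each $\beta^t_i$ is $C^1$ near $a$. Since $\iota\circ\beta^t_i$ is continuous near $a$, the map $\beta_i^t$ sends a neighborhood of $a$ in $M$ into a single $M_j$. Therefore $w_i:=d_a\beta_i^t(v)$ lies in $T_{\beta^t_i(a)}$. Moreover $w_1=v$, and
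\[
\norm{w_i-w_j}=\norm{d_a(\beta^t_i-\beta^t_j)(v)}\le\frac{K_0\,\norm v}{\dist(a,Z_t)}\,\norm{\beta_i^t(a)-\beta_j^t(a)}.
\]
Thus $K_0/\dist(a,Z_t)$ is admissible for $\beta^t(a)$. By \eqref{eq.worst},
\begin{equation}\label{eq.t}
\min\{t,H(a)/2\}\cdot\dist(a,Z_t)\le K_0 .
\end{equation}
This inequality holds trivially for $a\in Z_t$, so it holds for all $a\in M$ and $t>0$.

\medskip
\emph{Step 3: passing to the limit.} Put
\[
\hat Z=\{(z,1/t):t>0,\ z\in Z_t\}\qquad\text{and}\qquad Z=\{z:(z,0)\in\cl(\hat Z)\}.
\]
We have $\dim\hat Z\le e$ and $Z\times\{0\}\subseteq\partial\hat Z$, so $\dim Z<e$. The set $Z$ is closed and contained in $\cl(M)$. After adding a definably chosen point of $M$, it is thin.

Let $a\in M\setminus Z$; to prove \eqref{eq.goal}, we may assume $H(a)>0$. Choose a point $z_t\in Z_t$ nearest to $a$, definably in $t$. By \eqref{eq.t}, $z_t$ is bounded for $t\ge1$. It therefore has a limit $z$ as $t\to\infty$, and $z\in Z$. Hence
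\[
0<\dist(a,Z)\le\norm{a-z}\le\lim_{t\to\infty}\frac{K_0}{\min\{t,H(a)/2\}} .
\]
This shows that $H(a)$ is finite and that \eqref{eq.goal} holds.
\end{proof}

\section{Proof of the theorem}\label{sect.proof}

Let $X=X_q$ be as in Theorem~\ref{thm.main}. The convention of Section~\ref{sect.ingred} remains in force.

\subsection{Constructing the stratification}

Start with $X^d=X$. Let $e\ge1$, and suppose that we have non-empty closed definable sets $X^e\subseteq\dots\subseteq X^d$ with $\dim X^i\le i$, such that each $\sk i$ with $i>e$ is empty or an $i$-dimensional manifold. If $\dim X^e<e$, put $X^{e-1}=X^e$.

Otherwise, decompose $X^e$ into $C^1$ cells in such a way that, for every stratum $S$ of dimension greater than $e$, each cell is contained in $\cl(S)$ or disjoint from it. Let $Y$ be the closure of the union of the cells of dimension less than $e$ and the frontiers of all cells. Then $Y\subseteq X^e$ and $\dim Y<e$. For each $e$-dimensional cell $D$, the set $D\setminus Y$ is open in $X^e$, since its complement is the union of $Y$ and the closures of the other cells. Hence $M=X^e\setminus Y$ is a non-empty $e$-dimensional manifold, with finitely many charts given by the cells. Moreover, every definably connected subset of $M$ lies in a single cell.

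Apply Proposition~\ref{prop.ext} to $M,\sk{e+1},\dots,\sk d$ with $N=d+1$, obtaining a thin set $Z$ and a constant $K_e$. Put
\[
X^{e-1}=Y\cup Z .
\]
This is a non-empty closed subset of $X^e$ of dimension less than $e$, and $\sk e=M\setminus Z$ is open in $M$. So the induction continues, and it ends with a non-empty finite set $X^0$.

\subsection{Verifying the conditions}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The sets $X^i$ form $\LL$-definable families by construction. Let $S$ be a stratum of dimension $i$. Then $\cl(S)\subseteq X^i$ and $\cl(S)\cap\sk i=S$. A stratum of smaller dimension is either a point or lies in one of the cells chosen above, so it is contained in $\cl(S)$ or disjoint from it. Thus $\cl(S)$ is a union of strata, and $\XX=(X^i)_i$ is a stratification.

Now let $e\ge1$ and $a\in\sk e$, and use the notation from the construction of $X^{e-1}$. We have
\[
a\in M\setminus Z,\qquad X\setminus X^{e-1}\subseteq M\cup\sk{e+1}\cup\dots\cup\sk d,\qquad\dist(a,X^{e-1})\le\dist(a,Z),
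\]
and $\sk e$ has the same tangent spaces as $M$. By Proposition~\ref{prop.ext}, $\XX$ has the finite extension property with constant $K=\max\{1,\max_eK_e\}$. This constant is independent of $q$, and hence so is the constant $C$ given by Corollary~\ref{cor.crit}.
\end{proof}

\begin{rem}
The cell decompositions in the construction can be taken $C^p$, for any fixed finite $p$, and compatible with finitely many given definable subsets of $X$. The strata are then $C^p$, and each of the given subsets is a union of strata.
\end{rem}

\begin{rem}
The valuative form of the theorem \cite[Theorem~1.6.7]{HY} also follows. Write the given set as a member of an $\LL$-definable family. By definable choice, $K$ can be taken $\LL$-definable, so that it lies in the valuation ring. A val-chain in the sense of \cite{HY} satisfies \eqref{eq.chain} with some $\kappa$ in the valuation ring. Taking valuations in Proposition~\ref{prop.crit} then gives the valuative Mostowski Conditions; the case $e_m=0$ is again trivial.
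\end{rem}

\end{document}
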